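# Looped Stiefel manifolds of unbounded rank: decompositions and a linear exponent bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beben decomposed the loop space of the complex Stiefel manifold $W_{n,m}$, at an odd prime $p$, as a product of loop spaces of finite H-spaces when $n\le (p-1)(p-2)$. We prove the same statement for every $n$, assuming only $m\le (p-1)(p-2)$. With finite complexes in place of finite H-spaces, we prove it for $m\le (p-1)^2$ and every $n$, and for every $m$ once $2(n-m)\ge m^2-1$. We also bound the homotopy exponent of $W_{n,m}$ for all $n$ and $m$. For $SU(n)$ the bound is linear in $n$, whereas the best previous bound was quadratic.

## 1. Introduction

Throughout, $p$ is an odd prime, $t=p-1$, $q=2t$, and $\nu$ is the $p$-adic valuation. Fix $0<m<n$, and put $k=n-m$ and $W=W_{n,m}=SU(n)/SU(k)$. For $i\in\mathbb Z/t$ let
$$J_i=\{j: k<j\le n,\ j\equiv i \bmod t\},\qquad \ell_i=|J_i|.$$
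The subcomplex $P=\Sigma(\mathbb CP^{n-1}/\mathbb CP^{k-1})$ of $W$ splits $p$-locally as $\bigvee A_i$, where $A_i$ has one cell in dimension $2j-1$ for each $j\in J_i$ [MNT].

If $A$ has at most $p-2$ cells, all odd-dimensional, Cohen and Neisendorfer [CN] construct a $p$-local finite H-space $M(A)$ with $H_*M(A)=\Lambda(\tilde H_*A)$. It comes with a map $\Omega\Sigma A\to M(A)$ whose restriction to $A$ induces the inclusion of the generators.

Let $e_p(X)$ be the least $e$ such that $p^e$ kills the $p$-torsion of $\pi_*X$.

### Previous results

Beben [Be] proved that $\Omega W\simeq\prod\Omega M(A_i)$ at $p$ when $n\le(p-1)(p-2)$. He left open the corresponding statement in the stable range $n>2m$, $m\le (p-1)(p-2)$. In both ranges he proved $e_p(W)\le n-1+\lfloor (m-1)/t\rfloor$. For $m\le p-1$, it is known that $\Omega W$ is a product of looped spheres (see [Be], and [Ya] for $p$-regularity of $W$ itself). Later work on looped homogeneous spaces [GZ, KOT] also imposes restrictions on rank or dimension.

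For $SU(n)=W_{n,n-1}$ with $n\ge p^2+1$, the best general bounds I know are those of Davis–Sun [DS] and Davis–Theriault [DT]:
$$n-1+\nu(\lfloor n/p\rfloor!)\ \le\ e_p(SU(n))\ \le\ n+p-3+\binom{\lfloor (n-2)/t\rfloor-p+2}{2}.$$

### New results

**Theorem A.** *Localize at $p$. For all $0<m<n$ there is an equivalence $\Omega W\simeq\prod_{i\in\mathbb Z/t}F_i$, where $F_i$ has the homology groups of $\prod_{j\in J_i}\Omega S^{2j-1}$. Suppose that*

*(a) $\ell_i\le p-1$, or*

*(b) $2(n-m)\ge m^2-1$.*

*Then $F_i\simeq\Omega D_i$ for a simply connected $p$-local finite complex $D_i$ with*
$$H^*(D_i;\mathbb Z_{(p)})=\Lambda(y_{2j-1}:j\in J_i).$$
*If $\ell_i\le p-2$, one can take $D_i$ to be the H-space $M(A_i)$.*

In particular, **Beben's decomposition holds for all $n$ when $m\le(p-1)(p-2)$.** Condition (a) holds for every $i$ when $m\le(p-1)^2$. Condition (b) allows factors of arbitrarily large rank. The bare splitting into the $F_i$ follows from Wilkerson's method [Wi]; the substance of the theorem is the identification of the factors.

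**Theorem B.** *For all $0<m<n$, with $h=\lfloor (m-1)/(p-1)\rfloor$,*
$$n-1\le e_p(W_{n,m})\le n-1+h+\nu(h!).$$
*In particular, $e_p(SU(n))<\big(1+\frac{p}{(p-1)^2}\big)n$.*

For example, the range $114\le e_3(SU(100))\le1228$ given by [DS, DT] becomes $114\le e_3(SU(100))\le 170$. The upper bound is the new part of Theorem B. It concerns the actual homotopy groups, rather than the $v_1$-periodic groups studied in [Da]. In some low-rank cases the special bounds of [Be, DT] remain slightly better.

I do not decide whether every $F_i$ is a loop space when both (a) and (b) fail. Nor do I claim that $D_i$ is an H-space when $\ell_i\ge p-1$.

### Conventions

In §§2–6 all spaces and spectra are $p$-completed. Limits and colimits are homotopy limits and colimits, followed by completion. Homology has coefficients in $\mathbb F_p$ unless indicated otherwise. Section 7 returns to $p$-local spaces. The proof of Theorem B, in §8, uses only §2.

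## 2. Weights

Let $C\subset\mathbb Z_p^\times$ be the group of $t$-th roots of unity, with generator $\zeta$. Every $\mathbb Z_p[C]$-module $N$ is the sum of its *weight* summands $N_w$, $w\in\mathbb Z/t$, on which $\zeta$ acts by $\zeta^w$.

Actions on spaces and spectra are pointed and homotopy coherent. Since $|C|$ is prime to $p$, we have the following standard facts.

* For a simply connected $C$-space $X$, we have $\pi_*(X^{hC})=(\pi_*X)_0$. The pointed homotopy orbits satisfy $\tilde H_*(X_{hC})=(\tilde H_*X)_0$.
* A $C$-spectrum splits naturally into weight summands.
* If $g$ is a nonequivariant map of $C$-spectra, or of diagrams of $C$-spectra, its *average* $t^{-1}\sum_{c\in C}cgc^{-1}$ has an equivariant representative.

Let $T(w)$ be the completed circle $K(\mathbb Z_p,1)$, with $\zeta$ acting by $\zeta^w$, and put $S^d(w)=\Sigma^{d-1}T(w)$. For a 2-connected $C$-space $X$ define
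$$\Omega_wX=\operatorname{Map}_*(T(w),X)^{hC}.$$
Then $\pi_d\Omega_wX=(\pi_{d+1}X)_w$, so loop multiplication gives an equivalence $\prod_w\Omega_wX\simeq\Omega X$. Also, every element of $(\pi_dX)_w$ is represented by an equivariant map $S^d(w)\to X$.

Scalar multiplication on $T(w)$ gives $\Omega_wX$ a functorial $C$-action, the *power action*. For this action the homotopy groups have weight 1.

The next lemma is a form of Cooke's rigidification [Co].

**Lemma 2.1.** *Let $f$ be a self-equivalence of a simply connected $p$-complete space of finite type, or of a diagram of such spaces. Suppose $f^t$ acts nilpotently on each homology group. Then there is a $C$-action in which $\zeta$ acts as $f$ on each homotopy or homology group on which $f^t$ is the identity.*

*Proof.* The map $f$ defines a fibration over $B\mathbb Z$. Complete its total space and base fibrewise over $BC$, using $1\mapsto\zeta$. The base becomes $B(\mathbb Z_p\times C)$, and the fibre is unchanged by the fibre lemma [BK, II.5.1]. So the action extends along $1\mapsto(1,\zeta)$ to $\mathbb Z_p\times C$. Restrict it to $C$.

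On a group where $f^t=1$, the factor $\mathbb Z_p$ acts through the divisible group $\mathbb Z_p/t\mathbb Z$. This action is trivial, because the automorphism group of a finitely generated $\mathbb Z_p$-module is residually finite. ∎

### Adams operations

For $u\in\mathbb Z_p^\times$, Sullivan's unstable Adams operations [Su] give a self-equivalence $\psi^u$ of the sequence $BSU(1)\to\cdots\to BSU(n)$ which multiplies $c_j$ by $u^j$. Let $W_j=SU(j)/SU(k)$, the fibre of $BSU(k)\to BSU(j)$. Then $\psi^u$ acts on the fibrations
$$W_{j-1}\to W_j\to S^{2j-1}\qquad(k<j\le n).\tag{1}$$
By transgression it has degree $u^j$ on the base. Odd spheres are H-spaces at $p$, so it acts on all of $\pi_*S^{2j-1}$ by $u^j$.

Lemma 2.1 applied to $\psi^\zeta$ gives the *Adams action* of $C$, for which $\pi_*S^{2j-1}$ has weight $j$. Define
$$F_i=\Omega_iW,\qquad B_i(j)=\Omega_iBSU(j).$$
Thus $\Omega W\simeq\prod F_i$, and $F_i$ is the fibre of $B_i(k)\to B_i(n)$.

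Now $\Omega_iS^{2j-1}$ is $\Omega S^{2j-1}$ if $j\equiv i$, and is contractible otherwise. Applying $\Omega_i$ to (1) gives Serre spectral sequences concentrated in even degrees. Hence the Poincaré series of $F_i$ is
$$\prod_{j\in J_i}(1-z^{2j-2})^{-1}.\tag{2}$$

### Power spaces

Adapting the terminology of [CHZ], call a simply connected $C$-space a *power space* if:

* its cohomology is exterior on finitely many odd generators of distinct degrees;
* its homotopy groups and its homology primitives have weight 1.

The cohomology generators can be chosen to be eigenvectors. The homology class dual to a monomial of length $r$ then has weight $r$.

We will use the following consequence of the Wang sequence. Let $X'\to X\to S^{2j-1}$ be a fibration, with $H^*X'$ exterior on odd generators of degrees less than $2j-1$. Then $H^*X$ is exterior with one further generator, and $H^*X\to H^*X'$ is onto. Indeed, the Wang derivation vanishes on the generators for degree reasons. The same holds with coefficients in $\mathbb Z_p$.

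The map $B_i(j-1)\to B_i(j)$ is an equivalence if $j\not\equiv i$. If $j\equiv i$, its relative homotopy groups map isomorphically to those of $(SU(j),SU(j-1))$, so there is a fibration $B_i(j-1)\to B_i(j)\to S^{2j-1}$. The new primitive is detected in
$$H_{2j-1}(B_i(j),B_i(j-1))\cong\pi_{2j-1}(B_i(j),B_i(j-1))/p.$$
Therefore $B_i(n)$, with its power action, is a power space. It has primitives $b_j$ of degree $2j-1$ for $2\le j\le n$, $j\equiv i$. For $j>k$, the class $b_j$ has nonzero image in $H_*W$.

## 3. A lifting criterion

Let $\epsilon(s)\in\{0,1\}$ be the parity of $s$, and put
$$\lambda(s)=s(pt-1)-\epsilon(s)\,t(t-1).$$
This function is increasing, with $\lambda(0)=0$, $\lambda(1)=q-1$ and $\lambda(s+2)=\lambda(s)+pq-2$.

The Adams–Novikov group $E_2^{s,u}$ of the sphere vanishes unless $q\mid u$ and $u-s\ge\lambda(s)$. These are the standard sparseness and vanishing-line theorems [Za, Ra]. Consequently
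$$\pi^s_\sigma=0\quad\text{if }0\le s<q,\quad \sigma\equiv-s \bmod q,\quad \sigma<\lambda(s).\tag{3}$$

Write $R_d(j)=\pi_d(QS^{2j-1},S^{2j-1})$ for $j\ge2$. This is a finite $p$-group, and it vanishes for $d<2pj-2$.

**Lemma 3.1.** *Let $2\le r\le p$. If $d\equiv 2j-r \bmod q$ and $d<2pj-2+\lambda(r-2)$, then $R_d(j)=0$.*

*Proof.* Call this statement $(R_r)$. For $0\le s\le p-1$, let $(U_s)$ be the statement that $\pi_{2j-1+\sigma}S^{2j-1}=0$ whenever $j\ge p$, $\sigma\equiv-s \bmod q$ and $\sigma<\lambda(s)$. The statements $(U_0)$ and $(U_1)$ hold because their hypotheses force $\sigma<0$.

Assume $(U_{r-2})$ and $(U_{r-1})$. Filtering $QS^{2j-1}$ by double suspensions reduces $(R_r)$ to the vanishing of $\pi_e(\Omega^2S^{2a+1},S^{2a-1})$ for $a\ge j$ and $e=d+2(a-j)$. Toda [To, Ch. XIII] gives an exact sequence
$$\pi_{e+1}S^{2pa-1}\to\pi_e(\Omega^2S^{2a+1},S^{2a-1})\to\pi_{e+2}S^{2pa+1}.$$
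The outer groups lie in stems $\sigma=d-2j+2-aq$ and $\sigma-1$. We have $\sigma\equiv-(r-2)$ and $\sigma\le d+2-2pj<\lambda(r-2)$. So both outer groups vanish, which proves $(R_r)$.

Now assume $(R_s)$, where $2\le s\le p-1$. Under the hypotheses of $(U_s)$,
$$2j+\sigma<2j+pq-2+\lambda(s-2)\le 2pj-2+\lambda(s-2).$$
So $\pi_{2j-1+\sigma}S^{2j-1}$ injects into $\pi_\sigma^s$, which vanishes by (3). This proves $(U_s)$ and completes the induction. ∎

A *ladder* consists of a finite sequence $*=X_0\to X_1\to\cdots\to X$ of simply connected $C$-spaces, a sequence $*=E_0\to E_1\to\cdots\to E$ of $C$-spectra, and an equivariant map of sequences $\Sigma^\infty X_a\to E_a$. We require that
$$\pi_*(X_a,X_{a-1})\to\pi_*(E_a,E_{a-1})$$
be isomorphic to the stabilization map of a sphere $S^{2j_a-1}$ with $j_a\ge2$, and that both sides have a single weight $w_a$.

**Lemma 3.2.** *Given a ladder, let $Z$ be a simply connected $C$-space. Suppose $R_d(j_a)=0$ whenever $(\tilde H_dZ)_{w_a}\ne0$. Then every equivariant map $Z\to\Omega^\infty E$ lifts equivariantly to $X$.*

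*Proof.* Let $G$ be the fibre of $X\to\Omega^\infty E$. By the exact sequences of the ladder, $G$ is simply connected and $\pi_{d-1}G$ is finite. Moreover, each composition factor of $\pi_{d-1}G$ has weight $w_a$ for some $a$ with $R_d(j_a)\neq0$. The equivariant obstructions lie in $\tilde H^d(Z;\pi_{d-1}G)^C$, and these groups vanish by hypothesis. ∎

## 4. Two ladders

The first is an equivariant version of the construction of [CHZ].

**Lemma 4.1.** *Let $A$ be simply connected, with one cell in each of the dimensions $2j_1-1<\dots<2j_\ell-1$, where $\ell\le t$. There is a power space $D(A)$ and a map $A\to D(A)$ taking $\tilde H_*A$ isomorphically onto the primitives. It is the top of a ladder with spheres $S^{2j_a-1}$, all of weight 1, for which $\Sigma^\infty A\to E$ is an equivalence.*

*Proof.* Let $A^{(a)}$ be the union of the first $a$ cells, and put $X_0=*$. Suppose that the power space $X_{a-1}$ and the map $A^{(a-1)}\to X_{a-1}$ have been constructed. Put $S=S^{2j_a-2}(1)$. Since $\pi_*X_{a-1}$ has weight 1, the image of the next attaching map is represented by an equivariant map $\alpha:S\to X_{a-1}$.

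The obstructions to extending $\alpha\vee1$ equivariantly to $\mu:S\times X_{a-1}\to X_{a-1}$ lie in
$$\tilde H^{d+1}(S\wedge X_{a-1};\pi_dX_{a-1})^C.$$
The reduced homology of the smash product has weights $2,\dots,a$. None of these is $1$ modulo $t$, so $\mu$ exists.

Let $X_a$ be the pushout of $\mu$ and the projection $S\times X_{a-1}\to X_{a-1}$. This clutching construction gives an equivariant fibration $X_{a-1}\to X_a\to\Sigma S$. It also gives a map $A^{(a)}\to X_a$ whose last cell maps with degree one to $\Sigma S$. By the Wang sequence, $X_a$ is a power space with the required primitives.

Let $E_a$ be the weight 1 summand of $\Sigma^\infty X_a$. Since $a\le t$, its homology consists of the primitives. Hence $\Sigma^\infty A^{(a)}\to E_a$ and $E_a/E_{a-1}\to\Sigma^\infty\Sigma S$ are equivalences. This gives the ladder, with $D(A)=X_\ell$. ∎

**Lemma 4.2.** *Let $A$ be as above with $\ell\le p-2$. If $D$ is a power space and $A\to D$ takes $\tilde H_*A$ isomorphically onto the primitives, then $D\simeq M(A)$.*

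*Proof.* The composite $\Sigma A\to\Sigma D\to(T(-1)\wedge D)_{hC}$ is a homology isomorphism, hence an equivalence. So $A\to\Omega\Sigma A$ extends over $D$. The composite $D\to\Omega\Sigma A\to M(A)$ is an isomorphism on primitives, and therefore on cohomology. ∎

The second ladder refines James's stable retraction of $W$ onto $P$ [Ja]. Its description by spaces of sections follows Becker–Schultz and Crabb (see [Cr]).

**Lemma 4.3.** *The complex $P$ is a stable retract of $W$. The spaces $W_j$, with the Adams action, form a ladder in which $S^{2j-1}$ has weight $j$. The map $H_*W\to H_*E$ restricts to an isomorphism on the primitives.*

*Proof.* Let $L_j=\langle e_{j+1},\dots,e_n\rangle\subset\mathbb C^n$. Identify $W_j$ with the space of linear isometries $g:L_k\to\mathbb C^n$ which fix $L_j$ pointwise. Over $\mathbb P(L_k)$, take the sphere bundle whose fibre at a line $l$ is the space of isometries $l\to\mathbb C^n$, pointed by the inclusion. Let $G_j$ be the spectrum of sections of its fibrewise suspension spectrum that are trivial on $\mathbb P(L_j)$. Restricting $g$ to lines gives compatible maps $\Sigma^\infty W_j\to G_j$.

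The quotient $G_j/G_{j-1}$ is the spectrum of sections over the single relative cell $(\mathbb P(L_{j-1}),\mathbb P(L_j))$, so it is $S^{2j-1}$. Over this cell, the section defined by $g\in W_j$ is
$$z\longmapsto\sqrt{1-|z|^2}\,g(e_j)+z,\qquad z\in L_j,\ |z|\le1.$$
It depends only on $g(e_j)$, through the join map, which has degree $\pm1$. So the map on filtration quotients is, up to sign, the projection $\pi_j:W_j/W_{j-1}\to S^{2j-1}$.

Put $P_j=\Sigma(\mathbb CP^{j-1}/\mathbb CP^{k-1})\subset W_j$. Since $\pi_j$ restricts to an equivalence on $P_j/P_{j-1}$, the maps $\Sigma^\infty P_j\to G_j$ are equivalences. We obtain a filtered stable retraction onto $P_\bullet$, and hence a self-map $e$ of $\Sigma^\infty W_\bullet$ with two properties:

* $\pi_j\circ\operatorname{gr}_j(e)\simeq\pi_j$;
* $e_*$ is a projection of $H_*W_j$ onto its primitives.

The maps $\pi_j$ are equivariant, and $C$ preserves primitives. So the average $e'$ of $e$ has the same two properties.

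Let $E_j$ be the telescope of $e'$ on $\Sigma^\infty W_j$. By the first property, $\pi_j$ extends to a map $E_j/E_{j-1}\to S^{2j-1}$. By the second, this extension is an equivalence. ∎

## 5. Factors of rank at most $p-1$

Suppose $1\le\ell_i\le t$. (If $\ell_i=0$ then $F_i$ is contractible.) Let $j_1=\min J_i$ and $N=\max J_i$. Then
$$N\le j_1+t(t-1)\le k+t^2.\tag{4}$$
We show that $F_i\simeq\Omega D$ for a power space $D$ which receives a map from $A_i$ inducing an isomorphism onto the primitives. Together with Lemma 4.2, this proves the completed form of Theorem A(a). There are three cases.

### Case 1: $j_1\le p$

Here $B_i(k)$ is contractible, so $F_i\simeq\Omega B_i(n)$. Take $D=B_i(n)$. In this case $A_i$ is also a wedge summand of $\Sigma\mathbb CP^{n-1}$, and $A_i\to SU(n)\to B_i(n)$ is the required map.

### Case 2: $j_1>p$ and $N\le2t^2+1$

Let $D=D(A_i)$. Give $B'=B_i(k)$ and $B=B_i(n)$ their power actions, and let $Z$ be the cofibre of $B'\to B$. The map $B\to SU(n)\to W$ factors through $Z$. Consider
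$$\Sigma^\infty Z\to\Sigma^\infty W\to\Sigma^\infty P\to\Sigma^\infty A_i\simeq E,$$
where $E$ is the spectrum of Lemma 4.1. This map is nonzero on each $b_j$ with $j\in J_i$. These classes and their images have weight 1, so the average is also nonzero on them. We lift the average to $D$ using Lemma 3.2.

The algebra $H^*B$ has at most $2t$ generators. So the weight 1 classes in $\tilde H_dZ=H_dB/H_dB'$ have length $1$ or $p$. For length 1, (4) gives
$$d\le2j_1-1+q(t-1)<2pj_1-2.$$
For length $p$, we have $d\equiv2pi-p\equiv2i-p \bmod q$, and
$$d\le p(2N-1)-pt^2\le2pj_1+pt(t-2)-p<2pj_1-2+\lambda(p-2),$$
because $\lambda(p-2)=pt(t-2)+p$. In both cases $R_d(j)=0$ for every $j\in J_i$, using Lemma 3.1 in the second. So the lift $Z\to D$ exists.

The composite $g:B\to Z\to D$ is null on $B'$, and it sends $b_j$ to a nonzero primitive for each $j\in J_i$. Thus $g^*$ takes the generators of $H^*D$ to part of a set of exterior generators of $H^*B$. By the Eilenberg–Moore spectral sequence, the fibre $K$ of $g$ has
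$$H^*K=H^*B\otimes_{H^*D}\mathbb F_p.$$
This has the same dimension as $H^*B'$. The lift $B'\to K$ is surjective in cohomology, because $H^*B\to H^*B'$ is. So $B'\simeq K$, and the fibre $F_i$ of $B'\to B$ is $\Omega D$.

### Case 3: $N>2t^2+1$

By (4), $k\ge t^2$. Let $D=D(A_i)$, with its action pulled back along $c\mapsto c^i$. Then $\pi_*D$ has weight $i$, and homology classes of length $r$ have weight $ri$. With $E$ as in Lemma 4.3, consider
$$\Sigma^\infty D\to\Sigma^\infty A_i\to\Sigma^\infty W\to E.$$
This map is injective on primitives and preserves their weight $i$. Its average therefore has the same effect on them. We lift the average to $W$ using Lemma 3.2.

A class of length 1 has degree at most $2N-1<4k<2p(k+1)-2$, so it gives no obstruction. Consider a class of length $r$, where $2\le r\le t$, and let $d$ be its degree. If its weight is that of $S^{2j-1}$, then $j\equiv ri \bmod t$, so $d\equiv2j-r \bmod q$. Also $d\le r(2N-1)-tr(r-1)$. Using (4) and $k\ge t^2$, we get
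$$d-\big(2p(k+1)-2\big)\le(4r-2p)t^2-tr(r-1)-2t-r.$$
Subtracting the right side from $\lambda(r-2)$ gives
$$2+t\big[(t-r)(2t-r)-\epsilon(r)(t-1)\big].$$
This is positive: if $r=t$ then $\epsilon(r)=0$, and if $r<t$ then $(t-r)(2t-r)>t$. Since $j\ge k+1$, Lemma 3.1 gives $R_d(j)=0$.

We obtain an equivariant map $g:D\to W$ which is injective on primitives, and hence surjective in cohomology. The Eilenberg–Moore spectral sequences for $\Omega D$ and $\Omega W$ are divided power algebras on even classes, so they collapse. It follows that $\Omega g$ is injective in homology.

Finally, $\Omega g$ factors through $\Omega D\simeq\Omega_iD\to\Omega_iW=F_i$. By (2), this map is an equivalence. ∎

## 6. Factors of arbitrary rank

Assume $2k\ge m^2-1$. By §5 we may suppose $m\ge2$, so that $k\ge2$. We construct a second action on $W$.

**Proposition 6.1.** *There is a $C$-action making $W$ a power space.*

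The idea is to build the action naturally in an auxiliary vector space, and to use Weiss's calculus [We] to control the attaching maps.

### Input from calculus

Consider functors on the topological category of finite-dimensional Hermitian spaces $V$ and linear isometries. Write $\operatorname{Nat}$ for the derived space, or spectrum, of pointed natural transformations. Write $S^{rV}$ for the one-point compactification of $V^{\oplus r}$. We use three known facts.

**(C1)** $\operatorname{Nat}(S^{rV},Y)$ is the unstable derivative $Y^{(r)}(0)$. Here $Y^{(0)}=Y$, and $Y^{(r+1)}(V)$ is the fibre of a natural map $Y^{(r)}(V)\to\Omega^{2r}Y^{(r)}(V\oplus\mathbb C)$. Consequently $\operatorname{Nat}(S^{rV},-)$ lowers connectivity by a bounded amount, and it preserves colimits of spectrum-valued functors.

**(C2)** $\operatorname{Nat}(S^{rV},\Sigma^\infty S^{r'V})$ is $\Sigma^\infty_+\big(U(r')/U(r'-r)\big)$ if $r\le r'$, and is contractible if $r>r'$.

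These two facts are the unitary versions of [We, §2 and Example 5.7]; see [Ta].

**(C3)** For a simply connected space $X$, the maps from $X$ to the stages of its Goodwillie tower have connectivity tending to infinity. The $s$-th layer is $\Omega^\infty(\partial_s\wedge X^{\wedge s})_{h\Sigma_s}$, where $\partial_s$ is nonequivariantly a finite wedge of $(1-s)$-spheres [Go, Jo].

Put $V'=\mathbb C^k\oplus V$ and $S_r(V)=S^{2rk}(r)\wedge S^{rV}$. Thus $S_r$ is $S^{rV'}$ with an action of weight $r$. Call a functor to $C$-spaces *graded* if it is built from a point by attaching finitely many cones along equivariant natural maps from functors $\Sigma^{c-1}S_r$, with $c,r\ge1$.

**Lemma 6.2.** *If $Y$ is graded, then $\pi_b\operatorname{Nat}(S^{rV'},Y)$ has weight $r$ for all $r\ge1$ and $0\le b\le2k$. Here $C$ acts only on $Y$.*

*Proof.* For a functor $G$ to $C$-spectra, let $\Phi G$ be the sum of the summands of $\operatorname{Nat}(S^{rV'},G)$ of weight different from $r$. By (C1), $\Phi$ preserves colimits.

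By (C2), $\Phi\Sigma^\infty S_{r'}$ vanishes for $r'<r$. It vanishes for $r'=r$ by weight. For $r'>r$ it is $2k(r'-r)$-connective, again by (C2). So it is always $2k$-connective.

After forgetting the $\Sigma_s$-action, $\partial_s\wedge Y^{\wedge s}$ has a finite $C$-equivariant filtration with quotients $\Sigma^{c'}\Sigma^\infty S_{r'}$, where $c'\ge(1-s)+s=1$. Hence $\Phi(\partial_s\wedge Y^{\wedge s})$ is $(2k+1)$-connective. So are its homotopy orbits under $\Sigma_s$.

The assertion therefore holds for each Goodwillie layer of $Y$. By (C1) and (C3), only finitely many layers contribute in a given degree. The exact sequences of the tower finish the proof. ∎

### Proof of Proposition 6.1

Let $X_a(V)=U(V'\oplus\mathbb C^a)/U(V')$, so that $X_m(0)=W$. We recall the classical cell structure on these spaces [Ja], noting that it is natural in $V$.

Let $K_a=D(V'\oplus\mathbb C^{a-1})\times[0,1]$, where $D(-)$ denotes the unit disc. Send $(x,\theta)\in K_a$ to the unitary map which multiplies the line through $(x,\sqrt{1-|x|^2})$ by $e^{2\pi\sqrt{-1}\theta}$ and fixes its orthogonal complement. The boundary $\partial K_a$ maps to $U(V'\oplus\mathbb C^{a-1})$. Evaluation on the last basis vector identifies $K_a/\partial K_a$ with the unit sphere of $V'\oplus\mathbb C^a$. Therefore
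$$X_a=X_{a-1}\cup_{\partial K_a\times X_{a-1}}(K_a\times X_{a-1}).$$

So $X_m$ is built, in an order independent of $V$, from the cells $K_{a_1}\times\dots\times K_{a_r}$ with $m\ge a_1>\dots>a_r\ge1$. The boundary of such a cell is naturally $\Sigma^{c-1}S^{rV'}$, where
$$1\le c=\sum_s(2a_s-1)\le m^2.$$
The attaching map is pointed, the base point being the point where every $x$ and $\theta$ is zero.

Suppose a stage $Y$ of this construction has been made graded. The next attaching map lies in $\pi_{c-1}\operatorname{Nat}(S^{rV'},Y)$, and $c-1\le2k$. By Lemma 6.2 it has weight $r$, so it has an equivariant representative $\Sigma^{c-1}S_r\to Y$. Thus the next stage is graded too.

Evaluating at $V=0$ gives an action on $W$ which respects the cell filtration. The $2^m$ cells give a basis of homology, and the primitive of degree $2(k+a)-1$ is detected on the cell $K_a$. So the primitives have weight 1.

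It remains to treat the homotopy groups. Recall that $H_*\Omega W$ is a polynomial algebra, whose indecomposables suspend isomorphically to the primitives of $H_*W$. Its indecomposables thus have weight 1. A decomposable primitive is a $p$-th power [MM, §4]. Since the Frobenius is injective, it is the $p$-th power of a primitive. As $p\equiv1 \bmod t$, induction on degree shows that all primitives of $H_*\Omega W$ have weight 1.

If $\Omega_wW$ is not contractible, its lowest mod $p$ Hurewicz image gives a nonzero primitive of weight $w$ in $H_*\Omega W$. Hence $w=1$. ∎

### Proof of the completed form of Theorem A(b)

Let $\psi$ and $\phi$ be the self-maps of $W$ given by $\zeta$ in the Adams action and in the action of Proposition 6.1. On the summand of $\pi_*W$ of Adams weight $w$, the map $f=\psi\phi^{-i}$ acts by $\zeta^{w-i}$. Also $f^t$ is the identity on the indecomposables of $H^*W$, so it acts nilpotently on homology.

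Apply Lemma 2.1 to $f$, and let $D_i$ be the homotopy fixed point space of the resulting action. Then $D_i\to W$ identifies $\pi_*D_i$ with the summand of Adams weight $i$. So $\Omega D_i\to\Omega W\to F_i$ is an equivalence.

We now compute $H^*D_i$. Multiplication gives an equivalence $\prod\Omega D_i\to\Omega W$. Since $H_*\Omega W$ is commutative, it induces an isomorphism of algebras $\bigotimes H_*\Omega D_i\cong H_*\Omega W$. By Borel's structure theorem and (2), $H_*\Omega D_i$ is polynomial on generators of degrees $2j-2$, $j\in J_i$.

Consider the multiplicative Rothenberg–Steenrod spectral sequence
$$\operatorname{Ext}_{H_*\Omega X}(\mathbb F_p,\mathbb F_p)\Rightarrow H^*X.$$
For $X=W$ it collapses, by counting dimensions. Its $E_2$-term for $W$ maps onto that for $D_i$, so it also collapses for $D_i$. Hence $H^*D_i$ is exterior on classes of degrees $2j-1$, $j\in J_i$, and $H^*W\to H^*D_i$ is onto. In particular the generators lift to $\mathbb Z_p$-cohomology, which is therefore exterior as well. ∎

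## 7. From completion to localization

In this section spaces are $p$-local, and completions are marked with a hat. The spaces constructed above are now written $\hat F_i$ and $\hat D_i$.

We first choose a $p$-local model $D_i$ of $\hat D_i$. If $\ell_i\le p-2$, use §5 and take $D_i=M(A_i)$.

Otherwise, the cohomology generators give a map $\hat D_i\to\prod_{j\in J_i}K(\mathbb Z_p,2j-1)$ with finite kernel and cokernel on each homotopy group. In §5 this follows from the fibrations over spheres, and in §6 from the corresponding fact for $W$. Define $D_i$ as the pullback to $\prod K(\mathbb Z_{(p)},2j-1)$. It is simply connected and of finite type, has completion $\hat D_i$, and is rationally a product of the spheres $S^{2j-1}$. Its rational and mod $p$ Betti numbers agree. So it is a $p$-local finite complex with the cohomology stated in Theorem A.

**Lemma 7.1.** *Let $X$ be a simply connected $p$-local finite complex which is rationally a product of odd spheres. For each $g:\Omega X\to\Omega\hat W$ there is a map $g':\Omega X\to\Omega W$ with $g'_*\equiv g_*$ modulo $p\cdot\pi_*\Omega\hat W$. If $g_*$ takes values in $\pi_*\Omega W$, one can arrange that $g'_*=g_*$.*

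*Proof.* Let $u_j\in H^{2j-2}(\Omega\hat W;\mathbb Q_p)$, for $k<j\le n$, be the cohomology suspensions of the standard generators. By the arithmetic square, $g$ lifts to $\Omega W$ if every $g^*u_j$ is a rational class.

By Serre's theorem, a nonzero multiple of any odd cohomology class of $X$ is induced by a map to a sphere. So there is a rational equivalence from $X$ to a product of odd spheres. This gives a monomial basis of $H^*(\Omega X;\mathbb Q)$. The suspension of a product of looped spheres is a wedge of spheres. Hence each monomial $\mu$ of degree $2j-2$ is induced by a map $g_\mu:\Omega X\to\Omega S^{2j-1}$.

Choose maps $s_j:S^{2j-1}\to W$ of infinite order. Multiply $g$ by $\Omega(\hat s_j\circ c)\circ g_\mu$, where $c$ denotes a self-map of $\hat S^{2j-1}$ of degree $c\in p^n\mathbb Z_p$. The classes $u_a$ are primitive, so this changes only the coefficient of $\mu$ in $g^*u_j$. The change is $c$ times a fixed nonzero rational number.

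Since $\mathbb Q$ is dense in $\mathbb Q_p$, finitely many such changes make every coefficient rational. Let $g'$ be a lift of the resulting map. On homotopy groups we have changed $g$ only by multiples of $p^n$.

If $g_*$ takes values in $\pi_*\Omega W$, the coefficients of the indecomposable monomials are already rational, and we leave them alone. For decomposable $\mu$, the image of $(g_\mu)_*$ on homotopy groups is torsion. It is therefore killed by $p^n$, since $e_p(S^{2j-1})\le j-1$ [CMN]. So $g'_*=g_*$. ∎

*End of the proof of Theorem A.* The projection $\Omega\hat W\to\hat F_i\to\Omega\hat W$ acts by $0$ or $1$ on each rational homotopy group. So it preserves the subgroup $\pi_*\Omega W$. By Lemma 7.1, its action on this subgroup is realized by a self-map of $\Omega W$. Let $F_i$ be the telescope of that self-map.

The map $\Omega W\to\prod F_i$ is an isomorphism on homotopy groups, and $F_i$ has completion $\hat F_i$. The homology of $F_i$ is free, with ranks given by (2).

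In cases (a) and (b), apply Lemma 7.1 to $\Omega D_i\to\hat F_i\to\Omega\hat W$, and project the resulting map to $F_i$. On completed homotopy groups, this map $\Omega D_i\to F_i$ agrees modulo $p$ with an isomorphism. By Nakayama's lemma it is an equivalence. ∎

## 8. Exponents

### The upper bound in Theorem B

Complete at $p$ again. Let $\Gamma$ be the torsion subgroup of $\pi_dW$, and let $\Gamma_j$ be its intersection with the image of $\pi_dW_j$. Then
$$0=\Gamma_k\subset\Gamma_{k+1}\subset\dots\subset\Gamma_n=\Gamma.$$
The group $\Gamma_j/\Gamma_{j-1}$ embeds in $\operatorname{im}\pi_dW_j/\operatorname{im}\pi_dW_{j-1}$, which by (1) is a subquotient of $\pi_dS^{2j-1}$.

If $d\ne2j-1$, this subquotient is killed by $p^{j-1}$ [CMN]. If $d=2j-1$, it has rank one, because $W$ is rationally the product of the spheres in (1). A rank one subquotient of $\mathbb Z_p$ is torsion free, so in this case $\Gamma_j=\Gamma_{j-1}$.

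Choose a topological generator $u$ of $\mathbb Z_p^\times$, and let $\psi$ be the endomorphism of $\Gamma$ induced by $\psi^u$. By the above and §2,
$$p^{n-1}\Gamma_j\subset\Gamma_{j-1},\qquad(\psi-u^j)\Gamma_j\subset\Gamma_{j-1}.\tag{5}$$

For $k<j\le n$ put
$$L_j(x)=\prod_{k<a\le n,\ a\ne j}(x-u^a).$$
Descend the filtration, using the first inclusion of (5) at step $j$ and the second at every other step. This gives
$$p^{n-1}L_j(\psi)\Gamma=0\quad\text{for every }j.\tag{6}$$

The difference $u^j-u^a$ is a unit unless $t\mid j-a$, and in that case it has valuation $1+\nu(j-a)$. Suppose that $b$ of the indices $a\equiv j \bmod t$ lie below $j$, and $b'$ lie above $j$. Then $b+b'\le h$, and
$$\nu(L_j(u^j))=b+b'+\nu(b!)+\nu(b'!)\le h+\nu(h!).$$

Lagrange interpolation gives
$$1=\sum_j \frac{L_j(x)}{L_j(u^j)}.$$
So $p^{h+\nu(h!)}$ is a $\mathbb Z_p$-linear combination of the polynomials $L_j(x)$. By (6), $p^{n-1+h+\nu(h!)}\Gamma=0$.

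The estimate for $SU(n)$ follows from $h<n/t$ and $\nu(h!)\le h/t$. ∎

### The lower bound in Theorem B

We use $v_1$-periodic homotopy groups [Da]. For spaces built from spheres by fibrations, these groups have natural long exact sequences, and each is a summand of an actual homotopy group. Thompson [Th] showed that $v_1^{-1}\pi_{2j-1+\sigma}S^{2j-1}$ is cyclic of order $p^{\min(j-1,\,1+\nu(a))}$ if $\sigma=qa-1$ or $\sigma=qa-2$, and is zero otherwise.

Take $d=2n-3+qp^n$. Then $v_1^{-1}\pi_dS^{2n-1}=\mathbb Z/p^{n-1}$, and this group has Adams weight $n$.

The weight $n$ summand of $v_1^{-1}\pi_{d-1}W_{n-1}$ is filtered by subquotients of the groups $v_1^{-1}\pi_{d-1}S^{2j-1}$ with $j\equiv n \bmod t$. These lie in stems congruent to $-3$ modulo $q$, so they vanish. Hence $v_1^{-1}\pi_dW$ maps onto $\mathbb Z/p^{n-1}$, and $e_p(W)\ge n-1$. ∎

## References

[Be] P. Beben, *p-primary homotopy decompositions of looped Stiefel manifolds and their exponents*, Algebr. Geom. Topol. 10 (2010), 1089–1106.

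[BK] A. Bousfield and D. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304.

[CHZ] G. Cooke, J. Harper and A. Zabrodsky, *Torsion free mod p H-spaces of low rank*, Topology 18 (1979).

[CMN] F. Cohen, J. Moore and J. Neisendorfer, *The double suspension and exponents of the homotopy groups of spheres*, Ann. of Math. 110 (1979); J. Neisendorfer, *3-primary exponents*, Math. Proc. Cambridge Philos. Soc. 90 (1981).

[CN] F. Cohen and J. Neisendorfer, *A construction of p-local H-spaces*, in Lecture Notes in Math. 1051.

[Co] G. Cooke, *Replacing homotopy actions by topological actions*, Trans. Amer. Math. Soc. 237 (1978).

[Cr] M. Crabb, *U(n) and ΩU(n)*, in Lecture Notes in Math. 1298.

[Da] D. Davis, *Computing v₁-periodic homotopy groups of spheres and some compact Lie groups*, in Handbook of Algebraic Topology, 1995.

[DS] D. Davis and Z.-W. Sun, *A number-theoretic approach to homotopy exponents of SU(n)*, J. Pure Appl. Algebra 209 (2007).

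[DT] D. Davis and S. Theriault, *Odd-primary homotopy exponents of compact simple Lie groups*, Geom. Topol. Monogr. 13 (2008), 195–201.

[Go] T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003).

[GZ] J. Grbić and H. Zhao, *Homotopy exponents of some homogeneous spaces*, Q. J. Math. 62 (2011).

[Ja] I. James, *The Topology of Stiefel Manifolds*, Cambridge Univ. Press, 1976.

[Jo] B. Johnson, *The derivatives of homotopy theory*, Trans. Amer. Math. Soc. 347 (1995).

[KOT] S. Kaji, A. Ohsita and S. Theriault, *Mod p decompositions of the loop spaces of compact symmetric spaces*, Algebr. Geom. Topol. 15 (2015).

[MM] J. Milnor and J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[MNT] M. Mimura, G. Nishida and H. Toda, *Localization of CW-complexes and its applications*, J. Math. Soc. Japan 23 (1971).

[Ra] D. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, Academic Press, 1986.

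[Su] D. Sullivan, *Genetics of homotopy theory and the Adams conjecture*, Ann. of Math. 100 (1974).

[Ta] N. Taggart, *Unitary calculus: model categories and convergence*, J. Homotopy Relat. Struct. 17 (2022); arXiv:1911.08575.

[Th] R. Thompson, *The v₁-periodic homotopy groups of an unstable sphere at odd primes*, Trans. Amer. Math. Soc. 319 (1990).

[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton Univ. Press, 1962.

[We] M. Weiss, *Orthogonal calculus*, Trans. Amer. Math. Soc. 347 (1995).

[Wi] C. Wilkerson, *Self-maps of classifying spaces*, in Lecture Notes in Math. 418.

[Ya] A. Yamaguchi, *On the p-regularity of Stiefel manifolds*, Publ. Res. Inst. Math. Sci. 25 (1989), 355–380.

[Za] R. Zahler, *The Adams–Novikov spectral sequence for the spheres*, Ann. of Math. 96 (1972).
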